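# Optimal upper and lower limits for the number of S-wave bound states in an attractive potential

Claude

*Autonomous unpublished manuscript*

*Summary*

We find the best possible limits on the number of S-wave bound states in terms of the phase integral and the variation of $\log|V|$. For monotonic potentials they describe exactly which values can occur, and one formula sharpens both the Brau–Calogero and the Calogero–Cohn upper limits. The limits hold, and remain optimal, without monotonicity and for any number of coupled channels. In particular, the sharp constant in the operator-valued Calogero inequality is $2/\pi$, which answers a question of Laptev, Read and Schimmer. We also show that the logarithmic terms are needed for one fixed smooth potential, and we remove them under a simple condition on the shape.

## I. INTRODUCTION AND MAIN RESULTS

Let $N$ be the number of negative eigenvalues of $-d^2/dr^2+V(r)$ on $r>0$, with the boundary condition $u(0)=0$. We first recall what is known about $N$ for an attractive potential, $V\le0$.

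The Bargmann–Schwinger limit $N\le\int_0^\infty r|V|\,dr$ [1] grows too fast with the strength of the potential. The right scale is the phase integral

$$S=\int_0^\infty |V(r)|^{1/2}\,dr ,$$

since $N\approx S/\pi$ at strong coupling [2]. For nondecreasing $V$, Calogero and Cohn [3] proved

$$\text{CC:}\qquad N\le 2S/\pi . \tag{1.1}$$

Brau and Calogero [4] removed the factor 2 at the price of a logarithm. Suppose that $S>\pi$, and define $p<q$ and $\Lambda$ by

$$\int_0^p|V|^{1/2}dr=\int_q^\infty|V|^{1/2}dr=\frac\pi2,\qquad \Lambda=\frac14\log\frac{V(p)}{V(q)} .$$

Their main result for nondecreasing $V$ is

$$\text{BC:}\qquad \frac{S-\Lambda}{\pi}-\frac32\le N\le\frac{S+\Lambda}{\pi}+\frac12 . \tag{1.2}$$

They later extended it to wells with a repulsive core and to higher partial waves [5]. They also showed that $N\ge\lfloor S/\pi\rfloor$ when $|V|^{-1/4}$ is convex, and gave an upper limit for the much narrower class in which it is concave [6]. Shape conditions of this type go back to Makai [7]. For operator-valued potentials, Laptev, Read and Schimmer [8] proved (1.1) with $8.63$ in place of $2/\pi$, and posed the determination of the sharp constant as an open problem.

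Neither of the upper limits (1.1) and (1.2) implies the other. We show that for $N\ge2$ the optimal limit is

$$\int_0^\infty|V|^{1/2}dr>\frac{N\pi}{2}+2(N-1)\arctan\left[\left(\frac{V(q)}{V(p)}\right)^{\frac1{4(N-1)}}\right]. \tag{1.3}$$

Dropping the last term gives (1.1). The inequality $2\arctan e^{-x}\ge\pi/2-x$, valid for $x\ge0$, gives the upper limit in (1.2).

Formula (1.3) is a special case of a theorem for $m$ coupled channels that does not assume monotonicity. Let $V=-K^2$, where the Hermitian $m\times m$ matrix $K(r)$ is positive definite for $0<r<R\le\infty$ and vanishes for $r\ge R$. For positive definite $A$ and $B$, let $d(A,B)$ be the sum of the logarithms of those eigenvalues of $A^{-1}B$ that exceed 1. The *rise* and the *fall* of $K$ on an interval are, respectively,

$$\frac12\sup\sum_i d\big(K(r_{i-1}),K(r_i)\big),\qquad \frac12\sup\sum_i d\big(K(r_i),K(r_{i-1})\big),$$

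the suprema being over finite increasing sequences in the interval. For $m=1$ they are one quarter of the positive and negative variations of $\log|V|$.

Let $\Lambda_+$ be the rise on $(0,R)$, and let $S=\int_0^R\operatorname{tr}K\,dr$. Our only assumption is that these two numbers are finite. Put

$$h(x)=2\arctan e^{-x},\qquad H_n(x)=\begin{cases}n\,h(x/n),&n\ge1,\\0,&n\le0,\end{cases}\qquad \delta=h(\Lambda_+).$$

If $S>2\delta$, define $p<q$ by

$$\int_0^p\operatorname{tr}K\,dr=\int_q^R\operatorname{tr}K\,dr=\delta ,$$

and let $\Lambda_-$ be the fall on $(p,q)$. If $S\le2\delta$, put $\Lambda_-=0$.

**Theorem 1.** *The number $N$ of bound states, counted with multiplicity, satisfies*

$$H_N(\Lambda_+)+H_{N-m}(\Lambda_-)<S<\Big(N+\frac m2\Big)\pi+2\delta+\Lambda_++\Lambda_- . \tag{1.4}$$

The left side increases with $N$, so the first inequality is an upper limit on $N$. It implies $N<(S+\Lambda_++\Lambda_-)/\pi+m/2$. The second inequality is a lower limit.

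If $V$ is nondecreasing in the matrix sense, then $K$ is nonincreasing, because the square root is operator monotone. In that case

$$\Lambda_+=0,\qquad \delta=\frac\pi2,\qquad \Lambda_-=\frac14\log\frac{\det V(p+)}{\det V(q-)} .$$

For a monotonic potential with $m=1$, (1.4) therefore becomes

$$\frac{N\pi}2+H_{N-1}(\Lambda)<S<\Big(N+\frac32\Big)\pi+\Lambda . \tag{1.5}$$

The first inequality is (1.3). The second is the BC lower limit, made strict. The next theorem shows that neither can be improved.

**Theorem 2.** (a) *Fix $m\ge1$, $N>m$ and $\Lambda_\pm\ge0$. The two sides of (1.4) are the infimum and the supremum of $S$ over all potentials with these data. The same holds for $1\le N\le m$ if the prescribed $\Lambda_-$ is read as an upper bound on the fall.*

(b) *Let $N\ge0$ be an integer, and let $S>\pi$ and $\Lambda\ge0$. A monotonic one-channel potential with the data $(N,S,\Lambda)$ exists if and only if (1.5) holds. It can be chosen bounded and of finite range.*

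For monotonic potentials Theorem 1 gives $N\pi/2<S$, whatever the value of $m$. This solves the problem posed in [8].

**Corollary.** *Let $\mathcal V(r)\ge0$ be a nonincreasing family of compact operators on a separable Hilbert space. The number of bound states of $-d^2/dr^2-\mathcal V(r)$, with $u(0)=0$, satisfies*

$$N\le\frac2\pi\int_0^\infty\operatorname{tr}\mathcal V(r)^{1/2}\,dr , \tag{1.6}$$

*and the constant $2/\pi$ is sharp.*

The potentials in Theorem 2 change with the data. One might still hope that, for a fixed shape and growing strength, the logarithms in (1.2) are an artifact of the proof. They are not.

**Theorem 3.** *There is a negative, nondecreasing, exponentially decaying $v\in C^\infty[0,\infty)$ such that, for $V=g^2v$, one has $\Lambda=\frac12\log g+O(1)$ and*

$$\limsup_{g\to\infty}\frac{\pi N-S}{\Lambda}=1,\qquad \liminf_{g\to\infty}\frac{\pi N-S}{\Lambda}=-1 .$$

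Removing the logarithms therefore requires a condition on the shape. The following one holds for every test potential in [4].

**Theorem 4.** *Let $m=1$, and let $V$ be nondecreasing and $C^1$ on $(0,R)$. Suppose that $\mu=V'/(4|V|^{3/2})$ is nonincreasing on $(0,r_0)$ and nondecreasing on $(r_0,R)$, for some $r_0\in[0,R]$. Then*

$$\frac{S-\Delta-2}{\pi}-\frac12\le N<\frac S\pi+\frac12,\qquad \Delta=\int_0^R\min(1,\mu^2)\,|V|^{1/2}dr . \tag{1.7}$$

Section II compares these limits with the earlier ones, and Section III contains the proofs. Section IV treats repulsive cores, the half-plane and the Klein–Gordon equation.

## II. TESTS

Table 1 shows the limits for monotonic one-channel potentials with $S=100$. By Theorem 2(b), every integer in the last column is attained.

**Table 1.** *Limits on $N$ for $S=100$.*

| $\Lambda$ | CC upper limit | BC upper limit | Exact range, from (1.5) |
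|---|---|---|---|
| 10 | 63 | 35 | $28\le N\le35$ |
| 50 | 63 | 48 | $15\le N\le45$ |
| 100 | 63 | 64 | $0\le N\le53$ |
| 200 | 63 | 95 | $0\le N\le60$ |

When $\Lambda$ is comparable to $S$, the gain over both earlier upper limits is proportional to $S$. For $\Lambda=S\to\infty$ they both give $N\lesssim0.637\,S$, whereas (1.5) gives $N\lesssim0.533\,S$. When $\Lambda\ll S$ the gain over BC is small, as Theorem 3 shows it must be.

In the latter regime Theorem 4 is the useful result. Table 2 lists the six test potentials of [4], with unit length scale. Here $s=\int_0^r|V|^{1/2}$. In each case $\mu$ is monotonic or has a single minimum.

**Table 2.** *The quantities entering (1.7).*

| Potential | $\sqrt{-V}$ | $S$ | $\mu$ | Bound on $\Delta$ |
|---|---|---|---|---|
| Square well | $g$, for $r<1$ | $g$ | $0$ | $0$ |
| Truncated inverse square | $g/(1+r)$, for $r<\alpha$ | $g\log(1+\alpha)$ | $1/(2g)$ | $\log(1+\alpha)/(4g)$ |
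| Exponential | $ge^{-r/2}$ | $2g$ | $1/[2(S-s)]$ | $1$ |
| Pöschl–Teller | $g/\cosh r$ | $\pi g/2$ | $\cot[(S-s)/g]/(2g)$ | $1$ |
| Hulthén | $g(e^r-1)^{-1/2}$ | $\pi g$ | $1/[2g\sin(s/g)]$ | $2$ |
| Yukawa | $gr^{-1/2}e^{-r/2}$ | $\sqrt{2\pi}\,g$ | $(1+r)e^{r/2}/(4g\sqrt r)$ | $6$ |

The last column follows by integration in $s$. For the Yukawa potential one uses $\mu\le\sqrt e/s$ when $r\le1$, and $\mu\le1/(S-s)$ when $r\ge1$.

For the last four potentials, the width of the interval (1.2) grows like $\log g$, while that of (1.7) stays bounded. For example, when the Hulthén potential has 5000 bound states, the interval reported in [4] is $[4996,5003]$, whereas (1.7) confines $N$ to $[4999,5001]$.

For the exponential and Pöschl–Teller potentials, the lower limit of [6] is slightly better than that in (1.7). It does not apply to the Hulthén and Yukawa potentials.

## III. PROOFS

The scalar phase equation used below is that of Calogero [3] and of [4], where the extremal role of ladder potentials is also pointed out. Lemma 1 is a form of the Morse index theorem, and matrix Prüfer phases are classical [9]. The main steps here are the splitting of the matrix problem into $m$ scalar equations with nonnegative coefficients (Lemma 2), and a sharp estimate for each quarter turn of a phase (Lemma 3).

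### A. Counting by phases

The assumption $\Lambda_+<\infty$ gives $K(r')\le e^{2\Lambda_+}K(r)$ for $r<r'$. Hence $K$ and $K^{-1}$ are bounded on compact subintervals of $(0,R)$. Since $d(A,B)-d(B,A)=\log(\det B/\det A)$, the fall is finite on such intervals, and $K$ has bounded variation there.

Moreover, $r\|K(r)\|\le2e^{2\Lambda_+}\int_{r/2}^r\operatorname{tr}K$ tends to zero at $0$ and at $\infty$. By Hardy's inequality, the form

$$Q(u)=\int_0^\infty\big(|u'|^2-|Ku|^2\big)\,dr$$

is therefore bounded below. By the variational principle, $N$ is the maximal dimension of a subspace of $C_c^\infty((0,\infty);\mathbb C^m)$ on which $Q$ is negative definite.

Let $0<a<b<R$; we allow $a=0$ if $K$ is bounded. Denote by $Q_{a,b}$ the same integral over $[a,b]$, on functions with $u(a)=0$ and no condition at $b$. Let $n(a,b)$ and $n_0(a,b)$ be the numbers of its negative and zero eigenvalues. Let $U$ be the matrix solution of

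$$U''=-K^2U,\qquad U(a)=0,\quad U'(a)=1 ,$$

so that $n_0(a,r)=\dim\ker U'(r)$. We use repeatedly that the eigenvalues of $Q_{a,b}$ depend continuously on $b$ and on $K^2\in L^1$.

**Lemma 1.** *One has $n(a,b)=\sum_{a<r<b}\dim\ker U'(r)$. Furthermore, $n(a,b)+n_0(a,b)\le N$ and $N=\sup_{a,b}n(a,b)$.*

*Proof.* Let $E$ be spanned by the eigenfunctions of $Q_{a,r}$ with eigenvalues $\le0$. Extend each $u\in E$ by the constant $u(r)$ up to some $r'>r$. This lowers the form strictly unless $u(r)=0$. If $u(r)=0$ and $Q_{a,r}(u)=0$, then $u$ is a zero-energy solution with $u(r)=u'(r)=0$, so $u=0$.

Thus $Q_{a,r'}$ is negative definite on $E$, and $n(a,r')\ge n(a,r)+n_0(a,r)$. The eigenvalues are continuous in $r$, and positive for $r$ near $a$. The first claim follows.

Now extend the same functions by zero to the left, and cut them off slowly to the right. Since $V\le0$, this gives $n+n_0\le N$.

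Conversely, let $Q$ be negative definite on a finite-dimensional space of test functions. For $a$ to the left of their supports, $Q_{a,b}(u)\le Q(u)+\int_b^R|Ku|^2$. So $Q_{a,b}$ is negative definite on that space when $b$ is close to $R$. ∎

Suppose now that $K$ is a step function on $[a,b]$. At each jump we insert an auxiliary interval of unit length, on which $r$ stays fixed. Steps and jumps together are then parametrized by a variable $t\in[0,T]$.

**Lemma 2.** *There are continuous, piecewise analytic functions $\eta_1,\dots,\eta_m$ on $[0,T]$ such that*

$$\dot\eta_j=\kappa_j+(\alpha_j^+-\alpha_j^-)\sin2\eta_j,\qquad \eta_j(0)=0, \tag{3.1}$$

*with the following properties.*

1. *On a step, $\alpha_j^\pm=0$, $\kappa_j>0$ and $\sum_j\kappa_j=\operatorname{tr}K$.*
2. *On a jump from $A$ to $B$, $\kappa_j=0$, $\alpha_j^\pm\ge0$, $\sum_j\alpha_j^+=\frac12d(A,B)$ and $\sum_j\alpha_j^-=\frac12d(B,A)$.*
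3. *$n(a,b)=\sum_jN_j$, where $N_j$ is the number of integers $n\ge1$ with $(n-\frac12)\pi<\eta_j(T)$.*

*Proof.* For an invertible matrix $G$, put

$$X=GU,\qquad Y=(G^*)^{-1}U',\qquad Z_\pm=Y\pm iX .$$

The matrix $X^*Y=U^*U'$ is Hermitian, so $Z_\pm^*Z_\pm=X^*X+Y^*Y>0$. Hence $W=Z_+Z_-^{-1}$ is unitary. Since $W+1=2YZ_-^{-1}$, the multiplicity of $-1$ as an eigenvalue of $W$ is $\dim\ker U'$.

On a step take $G=K^{1/2}$. Then $\dot Z_\pm=\pm iKZ_\pm$, and so

$$\dot W=i(KW+WK).$$

On a jump keep $U$ and $U'$ fixed. Let $D=\log(A^{-1/2}BA^{-1/2})$, and take $G=e^{\tau D/2}A^{1/2}$ for $0\le\tau\le1$. Then $\dot Z_\pm=-\frac12DZ_\mp$, and so

$$\dot W=\tfrac12(WDW-D).$$

At $\tau=1$ we have $G^*G=B$, so $G=OB^{1/2}$ with $O$ unitary. Replacing $G$ by $B^{1/2}$ only conjugates $W$ by $O$. The spectrum of $W$ is therefore continuous in $t$.

On each piece $W$ is real analytic and unitary. By Rellich's theorem [10, Ch. II] it has analytic eigenvalues $w_j=e^{2i\eta_j}$ and analytic orthonormal eigenvectors $v_j$. We match the labels at the junctions, and start from $W=1$. The formula $\dot w_j=\langle v_j,\dot Wv_j\rangle$ gives

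$$\dot\eta_j=\langle v_j,Kv_j\rangle\ \text{ on steps},\qquad \dot\eta_j=\tfrac12\langle v_j,Dv_j\rangle\sin2\eta_j\ \text{ on jumps}.$$

Write $D=D_+-D_-$ for the decomposition into positive and negative parts, and put $\alpha_j^\pm=\frac12\langle v_j,D_\pm v_j\rangle$. Properties 1 and 2 follow by taking traces.

On steps each $\eta_j$ increases strictly. On jumps the multiples of $\pi/2$ are equilibria. Each positive multiple is thus passed upwards, at no more than one radius. Property 3 now follows from Lemma 1. ∎

For $m=1$ and piecewise $C^1$ $k=|V|^{1/2}$, no approximation by steps is needed. The phase is given by $\tan\eta=kU/U'$. In the variable $s$, where $ds=k\,dr$, it obeys

$$\frac{d\eta}{ds}=1+\frac12\frac{d\log k}{ds}\sin2\eta=1-\mu\sin2\eta . \tag{3.2}$$

A jump of $k$ multiplies $\tan\eta$ by the same factor as $k$. Equation (3.2) is of the form (3.1), and property 3 holds for it by Lemma 1.

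### B. Crossing one quadrant

We call $[(l-1)\pi/2,\,l\pi/2]$ an odd or an even *quadrant*, according to the parity of $l$.

**Lemma 3.** *Let $\eta$ solve an equation of the form (3.1), with nonnegative coefficients. Suppose that during an interval $I$ it stays in one quadrant and goes from the lower end to the upper end. Then $\int_I\kappa\ge h(\int_I\alpha^+)$ if the quadrant is odd, and $\int_I\kappa\ge h(\int_I\alpha^-)$ if it is even.*

*Proof.* Let $\alpha$ be the relevant one of $\alpha^\pm$, so that $\dot\eta\le\kappa+\alpha|\sin2\eta|$. Put

$$\lambda=\int_I\alpha,\qquad \varphi=\arctan e^{-\lambda},\qquad c=\sin2\varphi,\qquad f(\eta)=\min\Big(1,\frac{c}{|\sin2\eta|}\Big).$$

Then $f(\eta)\dot\eta\le\kappa+c\alpha$. The integral of $f$ over a quadrant is $2\varphi+c\log\cot\varphi=h(\lambda)+c\lambda$. Integrating over $I$ gives $h(\lambda)+c\lambda\le\int_I\kappa+c\lambda$. ∎

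Since $h'=-1/\cosh$, the function $h$ is decreasing and convex on $[0,\infty)$. Consequently

$$\lambda_i\ge0,\quad \sum_{i=1}^n\lambda_i\le x\qquad\Longrightarrow\qquad\sum_{i=1}^nh(\lambda_i)\ge H_n(x). \tag{3.3}$$

### C. Proof of Theorem 1 and of the Corollary

Given $[a,b]$, let $K_l$ be the step function that takes, on each of $l$ equal cells, the value of $K$ at the midpoint. Then $K_l\to K$ boundedly and almost everywhere. For every $\theta>0$, the rise of $\theta K_l$ is at most $\Lambda_+$.

*The upper limit.* The case $N=0$ is trivial. Otherwise choose $[a,b]$ with $n(a,b)\ge N$. (If $N$ were infinite, the argument would apply to every integer, which is impossible because $H_n(\Lambda_+)\to\infty$.) For some $\theta<1$ and all large $l$, the step function $\theta K_l$ also has $n(a,b)\ge N$. Apply Lemma 2 to it.

The phase $\eta_j$ crosses at least $N_j$ odd quadrants. Between the first $N_j$ of them it crosses $N_j-1$ even ones, if $N_j\ge1$. We can therefore select $N$ odd crossings and $\max(N-m,0)$ even crossings, in such a way that each selected even crossing is preceded and followed by an odd crossing of the same phase.

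By Lemma 3, every odd crossing has $\int\kappa_j\ge h(\Lambda_+)=\delta$. Hence the selected even crossings take place at radii $r$ for which

$$\theta\int_a^r\operatorname{tr}K_l\ge\delta,\qquad \theta\int_r^b\operatorname{tr}K_l\ge\delta .$$

Because $\theta<1$, for large $l$ these radii lie in a fixed compact subset of $(p,q)$. There are no such radii if $S\le2\delta$. The midpoints of the adjacent cells then lie in $(p,q)$ too.

It follows that the integrals of $\alpha_j^-$ over the selected even crossings add up to at most $\Lambda_-$. The integrals of $\alpha_j^+$ over the odd crossings add up to at most $\Lambda_+$. Lemma 3 and (3.3) give

$$\theta\int_a^b\operatorname{tr}K_l\,dr=\sum_j\int_0^T\kappa_j\,dt\ge H_N(\Lambda_+)+H_{N-m}(\Lambda_-).$$

As $l\to\infty$, the left side tends to a number smaller than $S$. This proves the first inequality in (1.4).

*The lower limit.* We may assume $S>2\delta$. Take $[a,b]=[p,q]$. By Lemma 1, the eigenvalue of $Q_{p,q}$ with index $N+1$ is positive. It stays positive for $\theta K_l$, for some $\theta>1$ and all large $l$. Thus $\sum_jN_j\le N$ for this step function.

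We have $\eta_j(T)\le(N_j+\frac12)\pi$. Summing (3.1) over $j$ and integrating, we get

$$\Big(N+\frac m2\Big)\pi\ge\sum_j\eta_j(T)\ge\theta\int_p^q\operatorname{tr}K_l\,dr-\Lambda_+-\Lambda_- .$$

The first term on the right tends to $\theta(S-2\delta)>S-2\delta$. This proves the second inequality in (1.4). ∎

*The Corollary.* Let $E$ be an $n$-dimensional space of smooth, compactly supported functions on which $\int(\|u'\|^2-\langle u,\mathcal Vu\rangle)\,dr$ is negative definite. Take finite-rank orthogonal projections $P$ that increase to the identity. By dominated convergence, for some $P$ the form is negative at $Pu$ for every nonzero $u\in E$.

On the range of $P$, put $K=(P\mathcal VP)^{1/2}+\varepsilon e^{-r}$. This matrix is positive definite and nonincreasing, and $K^2\ge P\mathcal VP$. So $-K^2$ has at least $n$ bound states. By the min–max principle, $\operatorname{tr}(P\mathcal VP)^{1/2}\le\operatorname{tr}\mathcal V^{1/2}$. Theorem 1 with $\Lambda_+=0$ now gives

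$$\frac{n\pi}2<\int_0^\infty\operatorname{tr}\mathcal V^{1/2}\,dr+\varepsilon\operatorname{rank}P .$$

Letting $\varepsilon\to0$ proves (1.6). A scalar square well with $S$ slightly above $\pi/2$ shows that the constant is sharp. ∎

### D. Proof of Theorem 2

We specify a scalar potential by a positive, piecewise $C^1$ function $k(s)$ on $[0,S]$, and recover $r$ from $dr=ds/k$. With $\eta(0)=0$ in (3.2), the number of bound states is

$$N=\big\lceil\eta(S)/\pi-\tfrac12\big\rceil . \tag{3.4}$$

Multiplying $k(s)$ by a constant changes the range $R$, but not $S$, $\eta$ or the rise and fall. We use three building blocks. Lengths refer to the variable $s$.

- A *flight* is a stretch on which $k$ is constant, so that $d\eta/ds=1$.
- A *fast crossing* with parameter $\lambda$ starts at a multiple of $\pi/2$. It consists of a flight of length $\arctan e^{-\lambda}$, a jump, and a second flight of the same length. The jump multiplies $k$ by $e^{2\lambda}$ in an odd quadrant and by $e^{-2\lambda}$ in an even one. This crosses the quadrant in length $h(\lambda)$, with rise or fall $\lambda$.
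- A *pause* of length $\lambda$ is a stretch with $d\log k/ds=-2$ at $\eta=\pi/4$, or with $d\log k/ds=2$ at $\eta=3\pi/4$. By (3.2), $\eta$ stays constant. The fall or the rise is $\lambda$.

All our matrix examples are diagonal. For them $N$, $S$, and the rise and fall on a given interval are sums over the channels.

*The infimum.* Let $n=\min(N,m)$. In channel 1, make $N-n+1$ fast odd crossings with parameter $\Lambda_+/N$. Alternate them with $N-n$ fast even crossings with parameter $\Lambda_-/(N-n)$. In each of the channels $2,\dots,n$, make one fast odd crossing with parameter $\Lambda_+/N$.

End each of the $m$ channels with a flight of small length $\varepsilon$. For the channels beyond the $n$th, this flight is the whole potential. Rescale the channels to a common range.

The resulting potential has $N$ bound states and rise $\Lambda_+$. Before and after each downward jump, channel 1 alone contributes more than $h(\Lambda_+/N)\ge\delta$ to the phase integral. So these jumps lie in $(p,q)$, and the fall there is $\Lambda_-$ if $N>m$ and zero otherwise. Finally,

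$$S=H_N(\Lambda_+)+H_{N-m}(\Lambda_-)+m\varepsilon .$$

*The supremum.* Take $0<\varepsilon_1\le\varepsilon<\min(\delta/2,\pi/8)$. Build channel 1 as follows.

1. Fly for a length $\delta-\varepsilon$. At the radius $r_1$ so reached, make a downward jump of $k$ that brings $\eta$ to $\varepsilon_1$.
2. Fly until $\eta=(N+\frac12)\pi-\varepsilon$. On the way, insert a pause of length $\Lambda_-$ at $\eta=\pi/4$ and a pause of length $\Lambda_+$ at $\eta=3\pi/4$.
3. At the radius $r_2$ so reached, make a downward jump that brings $\eta$ to $N\pi+\varepsilon/2$. Then fly for a length $\delta-\varepsilon$, ending at the radius $R$.

By (3.4) this channel has $N$ bound states. The construction also works for $N=0$ if $\Lambda_+=0$.

In each other channel, take $k$ constant on $(0,r_2)$, with phase integral $\pi/2-\varepsilon$. On $(r_2,R)$ take a smaller constant, with phase integral below $\varepsilon/m$. These channels have no bound state.

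Since $r_1/r_2\to0$ as $\varepsilon_1\to0$, we can arrange that each of these channels also contributes less than $\varepsilon/m$ on $(0,r_1)$. Then $r_1<p<q<r_2$, and both pauses lie in $(p,q)$. The data $N$ and $\Lambda_\pm$ are therefore as prescribed. As $\varepsilon\to0$, $S$ tends to the right side of (1.4). This proves (a).

*Part (b).* Necessity is Theorem 1. For sufficiency, assume (1.5). We first construct two nonincreasing functions $k_1$ and $k_0$ with the prescribed $S$ and $\Lambda$, having respectively at least and at most $N$ bound states.

If $N\ge2$, let $k_1$ be the example for the infimum, with its last flight prolonged to give the total length $S$. If $N\le1$, let $k_1$ be constant except for a jump by the factor $e^{-2\Lambda}$ at $s=S/2$.

For $k_0$, take the example for the supremum, with total length $S'>S$. Compress its middle part $(\pi/2,S'-\pi/2)$ linearly to the length $S-\pi$. This preserves $\Lambda$. In the original variable, it replaces the term 1 in (3.2) by a smaller constant on the middle part. By comparison, the final phase does not increase.

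The functions $k_\tau=k_0^{1-\tau}k_1^\tau$, $0\le\tau\le1$, are nonincreasing and have the same $S$ and $\Lambda$. Their final phase $\eta(S)$ is continuous in $\tau$. By (3.4), one of them has exactly $N$ bound states. ∎

### E. Proof of Theorem 3

Put $x_j=1-e^{-2j}$. We shall construct a smooth nondecreasing function $\lambda$ on $[0,1)$ with $\lambda(x_j)=j$, and set

$$r=\int_0^xe^{2\lambda(y)}\,dy,\qquad v=-e^{-4\lambda(x)} .$$

Whatever the choice of $\lambda$, the function $e^{-2\lambda(x)}$ is within a factor $e^2$ of $1-x$. Hence $r$ ranges over $[0,\infty)$ and $v$ decays exponentially. For $V=g^2v$ we have $s=gx$, $S=g$, and

$$\Lambda=\lambda\Big(1-\frac\pi{2g}\Big)-\lambda\Big(\frac\pi{2g}\Big)=\frac12\log g+O(1),\qquad \frac{d\eta}{dx}=g-\lambda'(x)\sin2\eta .$$

By (1.5), the upper and lower limits in the theorem lie in $[-1,1]$.

For $n\ge3$ let $J_n=n!$ and $g_n=ne^{2J_{n+1}}$. Choose $\lambda$ freely on $[0,x_{J_3}]$, subject to the conditions above and constant near the right end. On each interval $[x_j,x_{j+1}]$ with $J_n\le j<J_{n+1}$, follow the phase for $g=g_n$ and repeat the following two moves $n$ times.

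1. Keep $\lambda$ constant until $\eta$ is congruent modulo $\pi$ to $3\pi/4$ (for even $n$) or to $\pi/4$ (for odd $n$).
2. Increase $\lambda$ by $1/n$ over an $s$-interval of length $1/n$, smoothly and with all derivatives vanishing at both ends.

Then keep $\lambda$ constant up to $x_{j+1}$. There is room for these moves, because $g_n(x_{j+1}-x_j)\ge n(e^2-1)>n(\pi+1)$.

During each increase $\eta$ moves by at most $2/n$, so $(-1)^{n+1}\sin2\eta\ge\cos(4/n)$ there. The intervals with $j<J_n$ contribute at most $J_n=o(J_{n+1})$ to $\int\sin2\eta\,d\lambda$. Hence, for $g=g_n$,

$$\eta(x_{J_{n+1}})=g_n-n+(-1)^nJ_{n+1}\,(1+o(1)).$$

The remaining phase integral equals $n$. By Lemma 3 each further odd crossing uses at least $\pi/2$ of it, so $\pi N=\eta(x_{J_{n+1}})+O(n)$. Since $\Lambda=J_{n+1}+O(\log n)$, we conclude that $(\pi N-S)/\Lambda=(-1)^n+o(1)$ at $g=g_n$. ∎

### F. Proof of Theorem 4

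*The upper limit.* We may assume $N\ge1$. Choose $[a,b]$ with $n(a,b)\ge N$. The solution of (3.2) with $\eta(a)=0$ then makes crossings $A_1,B_1,A_2,\dots,B_{N-1},A_N$ of alternately odd and even quadrants. We regard these as intervals of $s$. Since $\mu\ge0$, every $A_i$ has length at least $\pi/2$.

The maximum $\mu_i$ of $\mu$ on $B_i$ is attained at an endpoint. Pair $B_i$ with an adjacent odd crossing as follows:

- with $A_i$, if $B_i$ lies to the left of $r_0$;
- with $A_{i+1}$, if $B_i$ lies to the right of $r_0$;
- with the neighbor on the side of the maximum, if $r_0$ is interior to $B_i$.

Different $B_i$ receive different partners, and $\mu\ge\mu_i$ on the partner of $B_i$.

On $B_i$ we have $1\le d\eta/ds\le1+\mu_i|\sin2\eta|$. Hence

$$ds\ge\frac{d\eta}{1+\mu_i|\sin2\eta|}\ge(1-\mu_i|\sin2\eta|)\,d\eta ,$$

and $B_i$ has length at least $\pi/2-\mu_i$. On its partner,

$$(1+\mu_i\sin2\eta)\frac{d\eta}{ds}\le1-\mu_i^2\sin^22\eta\le1 ,$$

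so the partner has length at least $\pi/2+\mu_i$. There are $N-1$ pairs and one unpaired odd crossing. Therefore $S>(N-1)\pi+\pi/2$.

*The lower limit.* Here we use a standard averaging substitution. The set where $\mu<1$ is an interval. If it is empty, then $\Delta=S$ and there is nothing to prove.

Otherwise let $[a,b]$ be a compact subinterval of it, and start with $\eta(a)=0$. By (3.2),

$$d\Big(\eta-\frac\mu2\cos2\eta\Big)=(1-\mu^2\sin^22\eta)\,ds-\frac12\cos2\eta\,d\mu .$$

The variation of $\mu$ on $[a,b]$ is at most 2, and $\eta(b)\le(N+\frac12)\pi$ by Lemma 1. Integration gives

$$\Big(N+\frac12\Big)\pi+2\ge\int_a^b(1-\mu^2)\,|V|^{1/2}dr .$$

The supremum of the right side over $[a,b]$ is $S-\Delta$. ∎

## IV. FURTHER CASES

**Repulsive cores and higher partial waves.** Theorem 1 does not cover a potential that changes sign, but Lemma 3 also sharpens the upper limit of [5] for such potentials. Let $m=1$. Suppose that $V\ge0$ outside an interval $(r_-,r_+)$, and that $V$ is negative and $C^1$ inside it, nonincreasing up to $r_0$ and nondecreasing afterwards. This is the usual shape of $V+\ell(\ell+1)/r^2$.

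Define $S$, $p$ and $q$ as for (1.2), with the integrals restricted to $(r_-,r_+)$. As in [5], assume that $p\le r_0\le q$. Then

$$S>\frac{(N-1)\pi}2+H_{N-1}(\Lambda_*),\qquad \Lambda_*=\frac14\log\frac{V(r_0)^2}{V(p)V(q)} . \tag{4.1}$$

This implies $N<1+(S+\Lambda_*)/\pi$, and hence the limit called NUL2 in [5]. We make no claim of optimality here.

To prove (4.1), assume $N\ge2$ and replace $V$ by zero outside $(r_-,r_+)$; this cannot decrease $N$. By Sturm's theorem the regular zero-energy solution then has at least $N$ positive zeros. Let $z_1<\dots<z_N$ be the first $N$ of them. Each is preceded by an extremum lying in $(r_-,r_+)$. Between the first and the $N$th extremum, the phase makes $N-1$ pairs of crossings: an even one ending at $z_i$, and an odd one starting there.

If $z_i\le r_0$, the even crossing involves no fall, so it has length at least $\pi/2$. The same then holds for the first even crossing, so $z_i\ge z_1>p$. The odd crossing starting at $z_i$ can thus use only rise from $(p,r_0)$.

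Symmetrically, if $z_i>r_0$, the odd crossing has length at least $\pi/2$, and the even one can use only fall from $(r_0,q)$. This rise and this fall add up to $\Lambda_*$. Lemma 3 and (3.3) now give (4.1).

**The half-plane.** Let $w\ge0$ be integrable on $x_1>0$ and nonincreasing in $x_1$. Consider $-\Delta-w$ with a Dirichlet condition at $x_1=0$. Section 3 of [8] shows that if (1.6) holds with a constant $C$, then this operator has at most $(C/2)\int w$ negative eigenvalues. The argument uses the sharp Lieb–Thirring inequality of [11]. Our Corollary therefore gives

$$N\le\frac1\pi\int_{x_1>0}w(x)\,dx ,$$

in place of the constant $4.32$ obtained in [8].

**The Klein–Gordon case.** For a particle of mass $M$ in a central potential $\Phi\le0$ that is the time component of a four-vector, the S-wave equation at threshold is $u''=Vu$ with $V=2M\Phi-\Phi^2$. As explained in Section IV of [4], the one-channel limits carry over with this substitution.

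## REFERENCES

[1] V. Bargmann, Proc. Natl. Acad. Sci. USA **38**, 961 (1952); J. Schwinger, ibid. **47**, 122 (1961).

[2] K. Chadan, Nuovo Cimento A **58**, 191 (1968).

[3] F. Calogero, Commun. Math. Phys. **1**, 80 (1965); J. H. E. Cohn, J. London Math. Soc. **40**, 523 (1965).

[4] F. Brau and F. Calogero, "Upper and lower limits for the number of S-wave bound states in an attractive potential", arXiv:math-ph/0210046.

[5] F. Brau and F. Calogero, "Upper and lower limits on the number of bound states in a central potential", arXiv:math-ph/0401020.

[6] F. Brau and F. Calogero, "Lower limit in semiclassical form for the number of bound states in a central potential", arXiv:math-ph/0402022.

[7] E. Makai, Compositio Math. **6**, 368 (1939).

[8] A. Laptev, L. Read and L. Schimmer, "Calogero type bounds in two dimensions", arXiv:2111.13629.

[9] F. V. Atkinson, *Discrete and Continuous Boundary Problems* (Academic Press, 1964), Ch. 10; H. Schulz-Baldes and L. Urban, "Space versus energy oscillations of Prüfer phases for matrix Sturm-Liouville and Jacobi operators", arXiv:1907.11494.

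[10] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).

[11] D. Hundertmark, E. H. Lieb and L. E. Thomas, Adv. Theor. Math. Phys. **2**, 719 (1998).
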